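\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title{Crossing changes between torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two torus links with $k\geq2$ components and different braid indices have Gordian distance at least $k/32$ times the largest of their parameters. In particular, the Gordian distance between $T_{k,6k}$ and $T_{2k,3k}$ grows quadratically, although these links have the same linking numbers and are related by $2k$ saddle moves. Baader asked whether his scissor equivalence estimate holds for the Gordian distance of torus knots, at least with a subquadratic error. Our result gives a negative answer for torus links; the case of knots remains open. The obstruction is a wall crossing for $SO(3)$ instantons on a toric orbifold.
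\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L$ and $L'$ be oriented links in $S^3$ with $k$ components each. Their \emph{Gordian distance} $d_G(L,L')$ is the least number of crossing changes that turn $L$ into $L'$. An \emph{immersed concordance} from $L$ to $L'$ is a smooth proper immersion of $k$ oriented annuli in $S^3\times[0,1]$, with only transverse double points, that joins the components of $L\times\{0\}$ to those of $L'\times\{1\}$. The \emph{clasp distance} $d_\times(L,L')$ is the least number of double points of an immersed concordance. A sequence of crossing changes traces out such a concordance, so $d_\times\leq d_G$. We study these distances for the positive torus links $T_{a,b}$, which have $\gcd(a,b)$ components and braid index $\min\{a,b\}$.

The distance from a torus link to the unlink is known by the solution of the Milnor conjecture~\cite{KM93,Kaw02}. Between two non-trivial torus links much less is known. Feller determined the Gordian distance between the torus knots $T_{a,b}$ and $T_{c,d}$ when $a\leq c$ and $b\leq d$~\cite{Fel14}. For other pairs there are lower bounds from Tristram-Levine signatures~\cite{GG05} and from Heegaard Floer theory~\cite{BL16,BCG17,BG18}.

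The situation is better for the cobordism distance $d_\chi$, the least value of $-\chi$ among smooth oriented cobordisms without closed components. Write $\chi(T_{a,b})=a+b-ab$. Baader's scissor equivalence theorem~\cite[Theorem~2]{Baa12} says that, for all torus links,
\begin{equation}\label{eq:baader}
0\leq d_\chi(T_{a,b},T_{c,d})-|\chi(T_{a,b})-\chi(T_{c,d})|\leq 2(a+b+c+d).
\end{equation}
So, up to a linear error, the cobordism distance only sees the areas $ab$ and $cd$. A crossing change can be replaced by two saddle moves, so the corresponding correction term for the Gordian distance is
\[f_G(a,b,c,d)=2d_G(T_{a,b},T_{c,d})-|\chi(T_{a,b})-\chi(T_{c,d})|.\]
Baader raised the following question for torus knots~\cite[Section~2]{Baa12}.

\begin{question}\label{Q:baader}
Does $f_G$ satisfy a linear bound as in~\eqref{eq:baader}? Is it at least subquadratic?
\end{question}

We show that for torus links both answers are negative. Our main result is the following.

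\begin{theorem}\label{thm:main}
Let $T_{a,b}$ and $T_{c,d}$ be positive torus links with $k\geq2$ components each, where $a\leq b$, $c\leq d$ and $a\neq c$. Then
\[d_G(T_{a,b},T_{c,d})\geq d_\times(T_{a,b},T_{c,d})\geq\frac{k\max\{b,d\}}{32}.\]
If $ab=cd$, then $32$ can be replaced by $12$.
\end{theorem}

For every $k$ and every value of the smaller braid index, there are infinitely many pairs for which this is sharp up to a universal factor; see Remark~\ref{rem:sharp}. The simplest case is already enough for Question~\ref{Q:baader}.

\begin{corollary}\label{cor:baader}
For all $k\geq2$, we have
\[\tfrac12k^2\leq d_\times(T_{k,6k},T_{2k,3k})\leq d_G(T_{k,6k},T_{2k,3k})\leq 2k^2-k.\]
In particular, $f_G(k,6k,2k,3k)\geq k^2-2k$, so $f_G$ is not subquadratic.
\end{corollary}

\subsection*{The distance to a power of the full twist}
Feller proposed to determine the Gordian distance between torus knots up to a constant factor~\cite[Section~1]{Fel14}. For links, Theorem~\ref{thm:main} achieves this when exactly one of the two links is the closure of a power of the full twist. In this case, no route is essentially shorter than the one through the unlink.

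\begin{corollary}\label{cor:twist}
In the setting of Theorem~\ref{thm:main}, suppose that $a=k$. Then
\[\frac{ab+cd}{68}\leq d_\times(T_{a,b},T_{c,d})\leq d_G(T_{a,b},T_{c,d})\leq\frac{ab+cd}{2}.\]
\end{corollary}

\subsection*{Obstructing crossing changes using instantons}
All linking numbers in $T_{k,6k}$ and $T_{2k,3k}$ equal $6$, and the two links are related by $2k$ saddle moves~\cite[Proposition~1]{Baa12}. Hence an invariant that changes by a bounded amount under a saddle move, such as a Tristram-Levine signature, takes values on them that differ by $O(k)$. We use the energy of instantons instead, and prove the following.

\begin{proposition}\label{prop:main}
Let $(p,q)$ and $(r,s)$ be pairs of coprime positive integers with $p\leq q$ and $p<r<s$. Set
\[\Delta=rs-pq\quad\text{and}\quad\eps=\frac{(p+1)^2}{pq}-\frac{p^2}{rs},\]
and suppose that $|\Delta|\leq q/8$. Then, for $k\geq1$, every immersed concordance from $T_{kp,kq}$ to $T_{kr,ks}$ has at least
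\[\frac{k^2}{4}\Big(\Delta+\frac1\eps\Big)\]
positive double points.
\end{proposition}

The idea is as follows. Collapsing Seifert fibers at both ends of $S^3\times[0,1]$ gives a closed orbifold with $b^+=1$. After blowing up the double points, the annuli close up to disjoint spheres, of self-intersections $-n_1,\ldots,-n_k$. The orbifold carries an $SO(3)$ bundle whose instantons have energy $\eps$ and whose moduli space has expected dimension zero. The dimension count comes down to the fact that $p$ lies in the semigroup $\langle p,q\rangle$ but not in $\langle r,s\rangle$. Comparisons of these two semigroups also underlie the bounds in~\cite{BL16,BCG17}. If $\sum1/n_i>\eps$, we find two metrics without instantons that are separated by exactly one wall, which is impossible. The factor $k^2$ then comes from the Cauchy-Schwarz inequality.

The analytic tools are classical. Low energy instantons on orbifolds go back to Fintushel and Stern~\cite{FS85}, and wall crossing to Donaldson~\cite{Don87} and, for $SO(3)$, to Kotschick~\cite{Kot91}. Ruberman obstructed configurations of disjoint spheres by stretching the necks around them~\cite{Rub96}. Daemi and Scaduto used the energy of singular instantons to show that the clasp number of a knot can exceed its slice genus by an arbitrary amount~\cite{DS24}.

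\subsection*{The case of knots}
We do not settle Question~\ref{Q:baader} for knots. For $k=1$ there is only one sphere, and the bound in Proposition~\ref{prop:main} is linear in $q$. What Corollary~\ref{cor:baader} shows is that an estimate $f_G\leq C(a+b+c+d)$ for torus links with $k$ components requires $C\geq(k-2)/12$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main} Part 1: finding spheres}\label{sec:spheres}

In this section we reduce Theorem~\ref{thm:main} to a statement about disjoint spheres in an orbifold. Let $p,q,r,s,\Delta,\eps$ be as in Proposition~\ref{prop:main}. Since $rs\leq(p+\frac18)q<rq$, we have
\begin{equation}\label{eq:order}
p<r<s<q.
\end{equation}
Since $rs\geq\frac78pq$, we have $\frac{p}{rs}\leq\frac{8}{7q}$ and $\frac{p|\Delta|}{rs}\leq\frac17$. Together with the identity
\begin{equation}\label{eq:epsformula}
q\eps=2+\frac1p+\frac{p\Delta}{rs},
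\end{equation}
this gives
\begin{equation}\label{eq:eps}
\frac{p}{rs}<\eps\leq\frac{22}{7q}<\frac4q\leq1.
\end{equation}

Let $X$ be the projective toric surface whose fan has the rays
\[v_1=(1,0),\quad v_E=(p,q),\quad v_2=(0,1),\quad v_D=(-r,-s),\]
in this cyclic order. It is a K\"ahler orbifold with $b_1=0$. Its four torus fixed points have cyclic isotropy groups of orders $q,p,r,s$, and all other points are smooth. Let $E$ and $D$ be the divisors corresponding to $v_E$ and $v_D$. They form a basis of $H^2(X;\R)$, and
\[D^2=\frac1{rs},\qquad E^2=-\frac1{pq},\qquad D\cdot E=0.\]
Here and below, we identify homology and cohomology by Poincar\'e duality.

The complement of $D\cup E$ is $\C^2\setminus\{0\}$. The divisor $E$ consists of the limits as $t\to0$ of the orbits $t\mapsto(t^pw_1,t^qw_2)$, and $D$ consists of the limits as $t\to\infty$ of the orbits $t\mapsto(t^rw_1,t^sw_2)$. If $w_1w_2\neq0$, the closure of such an orbit meets the respective divisor transversely at a smooth point of $X$.

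Throughout, $Z$ denotes an orbifold $X\#m\CPb$, where $m\geq0$ and the connected sums are taken away from $D\cup E$. It has $b^+=1$. Its smooth locus $Z^\circ$ is simply connected, because it is obtained from the simply connected manifold $(\C^2\setminus\{0\})\#m\CPb$ by adding two surfaces. By the Thom isomorphism for these surfaces,
\begin{equation}\label{eq:pic}
H^2(Z^\circ;\Z)=\Z D\oplus\Z E\oplus\Lambda,
\end{equation}
where $\Lambda$ is the negative definite lattice spanned by the exceptional classes $E_1,\ldots,E_m$. Line bundles on a lens space correspond to characters of its fundamental group. Therefore, the group~\eqref{eq:pic} also classifies orbifold complex line bundles on $Z$. We write $L_f$ for the one with class $f$.

The class
\[A=rsD-pqE\]
satisfies $A\cdot D=A\cdot E=1$ and $A^2=\Delta$. So the class of a closed oriented surface $S\subset Z^\circ$ with $S\cdot D=S\cdot E=1$ lies in $A+\Lambda$. The following is proved in Section~\ref{sec:gauge}.

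\begin{proposition}\label{prop:spheres}
Let $S_1,\ldots,S_k\subset Z^\circ$ be disjoint smoothly embedded oriented spheres with $S_i\cdot D=S_i\cdot E=1$. If $n_1,\ldots,n_k$ are positive integers with $S_i^2\geq-n_i$, then
\[\sum_{i=1}^k\frac1{n_i}\leq\eps.\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Identify $S^3\times[0,1]$ with the shell $\{1\leq|w|\leq2\}\subset\C^2$, and use the complex orientation to define the signs of double points. Realize $T_{kp,kq}$ in the inner sphere as $k$ orbits of the circle action with weights $(p,q)$, and $T_{kr,ks}$ in the outer sphere as $k$ orbits of the circle action with weights $(r,s)$, all disjoint from the coordinate axes. Following the corresponding $\C^*$-orbits inwards to $E$ and outwards to $D$, we cap off these links by $2k$ disjoint discs. An immersed concordance thus gives $k$ immersed spheres in the smooth locus of $X$, each meeting $D$ and $E$ once positively. Their double points are those of the concordance. Let $N$ be the number of positive ones.

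Near a positive double point, there are oriented coordinates in which the two sheets are the axes of $\C^2$. The same holds near a negative double point, with the orientation of one axis reversed. Blow up all double points in such coordinates. The proper transforms are disjoint embedded spheres $S_1,\ldots,S_k\subset Z^\circ$. A positive double point contributes $-2E_j$ to the class $\sum S_i$, and a negative one contributes $-E_j+E_j=0$. Hence
\[\sum_{i=1}^kS_i^2=\Big(\sum_{i=1}^kS_i\Big)^2=k^2\Delta-4N.\]
Set $n_i=-S_i^2$. Since $\eps<1$, Proposition~\ref{prop:spheres} applied to a single sphere shows that $n_i>1$. Applying it to all of them and using the Cauchy-Schwarz inequality, we get
\[4N-k^2\Delta=\sum_{i=1}^kn_i\geq\frac{k^2}{\sum1/n_i}\geq\frac{k^2}{\eps}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry, assume that $a<c$. Write $(a,b,c,d)=(kp,kq,kr,ks)$ and $\Delta=rs-pq$. Then $p\leq q$ and $p<r<s$, but $\Delta$ is now arbitrary. Two components of $T_{kp,kq}$ have linking number $pq$, and two components of $T_{kr,ks}$ have linking number $rs$. So any two annuli of an immersed concordance meet in at least $|\Delta|$ points, and
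\begin{equation}\label{eq:linking}
d_\times(T_{a,b},T_{c,d})\geq\binom k2|\Delta|\geq\frac{k^2|\Delta|}{4}.
\end{equation}

\textbf{Case 1: $|\Delta|>q/8$.} If $s\leq q$, the claim follows from~\eqref{eq:linking}. If $s>q$, then $\Delta\geq(p+1)s-ps=s$, and it again follows from~\eqref{eq:linking}.

\textbf{Case 2: $|\Delta|\leq q/8$.} By~\eqref{eq:order}, we have $\max\{b,d\}=kq$. By~\eqref{eq:eps}, we have $\Delta+1/\eps\geq(\frac7{22}-\frac18)q>\frac q8$. So Proposition~\ref{prop:main} gives at least $k^2q/32$ double points. If $\Delta=0$, then $\eps\leq3/q$ by~\eqref{eq:epsformula}, and we get at least $k^2q/12$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main} Part 2: obstructing spheres}\label{sec:gauge}

We begin with the facts from gauge theory that we need. An \emph{instanton} is an anti-self-dual connection on an orbifold $SO(3)$ bundle. Its \emph{energy} is the squared $L^2$ norm of its curvature, normalized so that on a closed orbifold it equals $-p_1$. The basic instanton on $S^4$ then has energy $4$. We take moduli spaces with respect to the group of all bundle automorphisms.

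\begin{proposition}[{\cite{DW59,FS85,FL86}, \cite[Section~4.4]{DK90}}]\label{prop:facts}
Let $Y$ be a closed oriented $4$-orbifold with isolated cyclic singularities.
\begin{enumerate}[font=\upshape]
\item\label{it:p1} If two $SO(3)$ bundles on $Y$ have the same isotropy representations, their Pontryagin numbers differ by an integer. If they are isomorphic away from a smooth point, their Pontryagin numbers differ by a multiple of $4$.
\item\label{it:compact} Let $U\subset Y$ be open, with all isotropy groups of order at most $n$. Consider a sequence of instantons on a bundle over $U$, for a smoothly convergent sequence of metrics, with energies bounded by a constant less than $4/n$. Then a subsequence converges on compact sets, up to gauge.
\item\label{it:remove} An instanton of finite energy on the complement of a point of $Y$ extends to an instanton on some orbifold bundle over $Y$.\qed
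\end{enumerate}
\end{proposition}

We work with the bundle
\[V=\R\oplus L_e\to Z,\qquad\text{where}\quad e=pD-(p+1)E.\]
Since $p_1(V)=e^2=-\eps$, its instantons have energy $\eps$. All isotropy groups of $Z$ have order at most $q$ by~\eqref{eq:order}, and $\eps<4/q$ by~\eqref{eq:eps}. So Proposition~\ref{prop:facts}\eqref{it:compact} applies to instantons on $V$. We denote their moduli space for the metric $g$ by $M(g)$.

\begin{lemma}\label{lem:index}
The expected dimension of $M(g)$ is zero.
\end{lemma}

\begin{proof}
We compute the index of $d^*\oplus d^+$ using a K\"ahler structure on $Z$, viewed as a complex blow-up of $X$, and a connection that respects the splitting of $V$. The summand $\R$ contributes $-(1+b^+)=-2$. Splitting forms into types shows that the summand $L_e$ has complex index $-\chi(e)-\chi(-e)$, where $\chi(f)$ is the holomorphic Euler characteristic of $L_f$. Blowing up smooth points does not change $\chi(\pm e)$, so we can compute on $X$.

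Let $f=\sum a_\rho D_\rho$ be a torus invariant Weil divisor. For $u\in\Z^2$, consider the subcomplex of the $4$-cycle $(v_1,v_E,v_2,v_D)$ spanned by the vertices with $\langle u,v_\rho\rangle<-a_\rho$. By~\cite[Theorem~9.1.3]{CLS11}, the weight $u$ part of $H^l(X,\mathcal O(f))$ is the reduced cohomology of this subcomplex in degree $l-1$. So $u$ contributes $1$ to $\chi(f)$ if the subcomplex is empty or the whole cycle, $-1$ if it consists of two opposite vertices, and $0$ otherwise. In particular, $u$ contributes only if its coordinates are both non-negative or both negative. For $f=xD-yE$, adding up over these two quadrants gives
\begin{align*}
\chi(f)={}&\#\{i,j\geq0\mid ri+sj\leq x\}-\#\{i,j\geq0\mid pi+qj<y\}\\
&+\#\{i,j\geq1\mid ri+sj<-x\}-\#\{i,j\geq1\mid pi+qj\leq-y\}.
\end{align*}
Now use~\eqref{eq:order}. For $f=e$, the first set is $\{(0,0)\}$, the second is $\{(0,0),(1,0)\}$, and the other two are empty. For $f=-e$, all four sets are empty. Hence $\chi(e)=-1$ and $\chi(-e)=0$, and the real index is $2-2=0$.
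\end{proof}

Call $\omega\in H^2(Z;\R)$ \emph{forward} if $\omega^2>0$ and $\omega\cdot D>0$. The forward classes form a convex cone. The \emph{period} $\omega(g)$ of a metric is the forward class of square one whose harmonic representative is self-dual. Call a class $f$ in~\eqref{eq:pic} a \emph{reduction} if $V\cong\R\oplus L_f$. Its \emph{wall} is the set of forward classes orthogonal to $f$. Reductions come in pairs $\pm f$. They are lattice vectors of square $-\eps$, so their walls are locally finite in the forward cone. We say that $\pm f$ \emph{separates} $\omega$ from $\omega'$ if $f\cdot\omega$ and $f\cdot\omega'$ have opposite signs.

The next lemma is the mod $2$ wall crossing formula of~\cite{Don87,Kot91} in our setting. We go through the argument, since $Z$ is an orbifold.

\begin{lemma}\label{lem:parity}
If $M(g_0)$ and $M(g_1)$ are empty, then an even number of pairs of reductions separate $\omega(g_0)$ from $\omega(g_1)$.
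\end{lemma}

\begin{proof}
Join the metrics by a path $g_t$. The parametrized moduli space $\mathcal M=\bigcup_t\{t\}\times M(g_t)$ is compact by Proposition~\ref{prop:facts}\eqref{it:compact}. It contains no flat connection, as $\eps>0$. Since $Z^\circ$ is simply connected, an instanton on $V$ either has holonomy $SO(3)$ and trivial stabilizer, or it is \emph{reducible}: it preserves a splitting $\R\oplus L_f$ and has stabilizer $S^1$. The reducibles in $M(g_t)$ correspond bijectively to the pairs of reductions $\pm f$ with $f\cdot\omega(g_t)=0$.

For a generic path, the irreducible part of $\mathcal M$ is cut out transversely and $\omega(g_t)$ is transverse to all walls; see~\cite[Section~4.3]{DK90}. The proofs only require varying the metric on open subsets of $Z^\circ$, and they apply to orbifolds as in~\cite{FS85}. By Lemma~\ref{lem:index}, the irreducible part of $\mathcal M$ is then a $1$-manifold. There are finitely many reducibles.

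At a reducible, the total index is $0$ and the summand $\R$ contributes $-2$, so the summand $L_f$ has complex index $1$. The Kuranishi model for $\mathcal M$ is therefore $\Psi^{-1}(0)/S^1$, for the germ of an equivariant map
\[\Psi\colon\R\times\C^{h+1}\to\R\times\C^h.\]
Here the first factor of the domain is the path parameter, the first factor of the target is $H^+(Z)$, and $S^1$ acts on the complex factors with weight one. Transversality to the wall says that $d\Psi_0(t,\xi)=(\lambda t,0)$ with $\lambda\neq0$. If $h>0$, perturb the equation near the reducible by a small surjective linear map $\C^{h+1}\to\C^h$, and restore transversality nearby by a further small perturbation. The zero set is then the graph of an invariant function on $\C$, and its quotient is a half-open interval.

So $\mathcal M$ becomes a compact $1$-manifold with one boundary point for each wall crossing of the path $\omega(g_t)$. The number of crossings is thus even. Finally, the pair $\pm f$ accounts for an odd number of them exactly if it separates the end points.
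\end{proof}

Suppose now that Proposition~\ref{prop:spheres} fails, so that $\sigma=\sum1/n_i$ is larger than $\eps$. Raising one $n_i$ by one preserves the hypotheses and lowers $\sigma$ by at most half. Doing so repeatedly, we arrange that $\eps<\sigma\leq2\eps$. By blowing up further points on the spheres, we also arrange that $S_i^2=-n_i$. In view of~\eqref{eq:eps} and $|\Delta|\leq q/8$, we may therefore assume for the rest of this section that
\begin{equation}\label{eq:sigma}
S_i^2=-n_i,\qquad\sigma>\eps,\qquad\sigma|\Delta|<1.
\end{equation}
Note that $e\cdot S_i=p-(p+1)=-1$. So $w_2(V)$ is non-zero on every $S_i$.

Let $P\subset Z$ be the closure of $\{|w|\geq R\}\subset\C^2$, with $R$ so large that $P$ is disjoint from the connected sum regions. Then $\partial P=S^3$, the class $D$ spans $H_2(P;\R)$, and the complement of $P$ is negative definite. The orbifold $\widehat P=P\cup B^4$ is the weighted projective plane $\mathbb P(1,r,s)$.

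\begin{lemma}\label{lem:empty}
There are two sequences of metrics on $Z$ with empty moduli spaces, such that
\begin{enumerate}[font=\upshape]
\item the periods of the first converge to a positive multiple of $D$, and
\item the periods of the second converge to a forward class orthogonal to all $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first sequence, insert longer and longer round cylinders along $\partial P$. Suppose that infinitely many of these metrics admit an instanton on $V$. By Proposition~\ref{prop:facts}\eqref{it:compact}, a subsequence converges on $P$ with a cylindrical end attached, to an instanton of energy at most $\eps$. The end is conformal to a punctured ball. By Proposition~\ref{prop:facts}\eqref{it:remove}, the limit extends to an instanton on $\widehat P$, on a bundle that is isomorphic to $\R\oplus L_{pD}$ away from a smooth point. By Proposition~\ref{prop:facts}\eqref{it:p1}, its energy is congruent to $-p^2/(rs)$ modulo $4$. As $0<p^2/(rs)<1$, the energy exceeds $3$, which contradicts $\eps<1$.

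For the second sequence, choose disjoint tubular neighborhoods $N_i$ of the spheres $S_i$, and insert longer and longer round cylinders along all the lens spaces $\partial N_i$. Suppose again that infinitely many of these metrics admit an instanton on $V$. Let $\widehat N_i$ be the orbifold obtained by coning off $\partial N_i$; its cone point has order $n_i$. As before, we obtain an instanton on each $\widehat N_i$, and the sum of their energies is at most $\eps$. None of them is flat, because $w_2$ is non-zero on the sphere $S_i$. The isotropy representation at the cone point agrees with that of $\R\oplus L$ for some orbifold line bundle $L$ on $\widehat N_i$, and $c_1(L)^2=-(c_1(L)\cdot S_i)^2/n_i$. By Proposition~\ref{prop:facts}\eqref{it:p1}, the energy on $\widehat N_i$ is thus a positive integer multiple of $1/n_i$. This gives $\eps\geq\sigma$, contrary to~\eqref{eq:sigma}.

It remains to discuss the periods. In both cases we cut $Z$ along rational homology spheres. So every class in $H^2(Z;\R)$ has a closed representative supported away from the necks, whose $L^2$ norm is constant along the sequence. The self-dual harmonic forms representing the periods have $L^2$ norm one. Hence the periods are bounded, and a subsequence converges to a forward class of square one. On each negative definite piece, a further subsequence of the forms converges on compact sets to a self-dual $L^2$ harmonic form on that piece with a cylindrical end attached. Such a form vanishes by~\cite[Proposition~4.9]{APS75}. So the limit class is orthogonal to the homology of the negative definite pieces, which are the complement of $P$ in the first case and the $N_i$ in the second.
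\end{proof}

\begin{lemma}\label{lem:wall}
Let $\omega$ be a forward class orthogonal to all $S_i$. Then neither $D$ nor $\omega$ lies on a wall, and $\pm e$ is the only pair of reductions that separates $D$ from $\omega$.
\end{lemma}

\begin{proof}
Let $f=xD-yE+z$ be a reduction, where $z\in\Lambda$. Comparing Stiefel-Whitney classes on $Z^\circ$ gives $f\equiv e$ modulo $2$. So $z\in2\Lambda$, and $f\cdot S_i$ is odd for all $i$. The bundles $\R\oplus L_{xD}$ and $\R\oplus L_{pD}$ on $\widehat P$ are isomorphic over $P$. By Proposition~\ref{prop:facts}\eqref{it:p1} and $p^2<rs$, we get
\begin{equation}\label{eq:t}
x^2=p^2+trs\qquad\text{for some }t\in\{0,4,8,\ldots\}.
\end{equation}
In particular $x\neq0$, so $D$ lies on no wall. Replacing $f$ by $-f$ if necessary, we assume that $x>0$, that is, $f\cdot D>0$.

If $f\cdot\omega=0$, then $f$ and the pairwise orthogonal classes $S_i$ all lie in the negative definite space $\omega^\perp$. Bessel's inequality then gives
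\[\eps=-f^2\geq\sum_i\frac{(f\cdot S_i)^2}{n_i}\geq\sigma,\]
contrary to~\eqref{eq:sigma}. So $\omega$ lies on no wall. The forward classes orthogonal to all $S_i$ form a convex set, so the sign of $f\cdot\omega$ is the same for all of them. We may therefore take
\[\omega=D+\sum_i\frac{S_i}{n_i}=D+\sigma A+\eta,\qquad\text{with }\eta\in\Lambda\otimes\R.\]
Indeed, this class is orthogonal to all $S_i$ and satisfies $\omega^2=\omega\cdot D=\frac1{rs}+\sigma>0$. By~\eqref{eq:eps} and~\eqref{eq:sigma},
\[e\cdot\omega=\frac p{rs}-\sigma<0.\]
So $\pm e$ separates $D$ from $\omega$. It remains to show that $f\cdot\omega>0$ whenever $f\neq e$.

\textbf{Case 1: $z\neq0$.} Write $|v|^2=-v^2$ for $v\in\Lambda\otimes\R$, so that $|z|^2\geq4$. From $(\sigma A+\eta)^2=\sum S_i^2/n_i^2=-\sigma$, we obtain
\[|\eta|^2=\sigma(1+\sigma\Delta).\]
The classes $f_0=xD-yE$ and $\omega_0=D+\sigma A$ pair positively with $D$ and satisfy
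\[f_0^2=|z|^2-\eps>\tfrac34|z|^2\qquad\text{and}\qquad\omega_0^2=\tfrac1{rs}+2\sigma+\sigma^2\Delta>\sigma(2+\sigma\Delta)>0.\]
So both are forward, and $f_0\cdot\omega_0>0$. By the reverse Cauchy-Schwarz inequality and $\sigma\Delta<1$,
\[(f_0\cdot\omega_0)^2\geq f_0^2\,\omega_0^2>\tfrac34|z|^2\sigma(2+\sigma\Delta)>|z|^2\sigma(1+\sigma\Delta)=|z|^2|\eta|^2.\]
Hence $f\cdot\omega=f_0\cdot\omega_0+z\cdot\eta>0$.

\textbf{Case 2: $z=0$.} Now $f\cdot\omega=\frac x{rs}-\sigma(y-x)$. Suppose that this is not positive. Then
\begin{equation}\label{eq:gap}
y-x\geq\frac{x}{\sigma rs}\qquad\text{and hence}\qquad y-x\geq1.
\end{equation}
From $f^2=e^2$ and~\eqref{eq:t}, we get $y^2=(p+1)^2+tpq$. If $t=0$, then $f=e$. If $t\geq4$, then $x^2>trs>4r^2$, so $x>2p+1$. Using~\eqref{eq:sigma} and~\eqref{eq:gap}, we find
\[2x(y-x)<y^2-x^2=2p+1-t\Delta<x+\frac t\sigma<x+\frac{x^2}{\sigma rs}\leq2x(y-x),\]
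which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spheres}]
If the proposition fails, we may assume~\eqref{eq:sigma}. Take the two sequences of metrics from Lemma~\ref{lem:empty}. By Lemma~\ref{lem:wall}, the limits of their periods lie on no wall and are separated by exactly one pair of reductions. Since the walls are locally finite, the same is true for the periods of metrics $g_0$ and $g_1$ far enough along the two sequences. But $M(g_0)$ and $M(g_1)$ are empty, which contradicts Lemma~\ref{lem:parity}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollaries~\ref{cor:baader} and~\ref{cor:twist}: finding crossing changes}\label{sec:upper}

We first note how crossing changes between torus knots give crossing changes between torus links.

\begin{lemma}\label{lem:cable}
If $T_{p,q}$ and $T_{r,s}$ are torus knots with $pq=rs$, then
\[d_G(T_{kp,kq},T_{kr,ks})\leq(2k^2-k)\,d_G(T_{p,q},T_{r,s}).\]
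\end{lemma}

\begin{proof}
The two links consist of $k$ parallel copies of the respective knots, taken with the same framing $pq$. A crossing change of a knot is realized on its $k$ parallel copies by $k^2$ crossing changes, and it alters the framing by $\pm2$. We restore the framing by inserting two full twists of the appropriate sign, each of which takes $\binom k2$ crossing changes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:baader}]
The lower bound is the case $ab=cd$ of Theorem~\ref{thm:main}. The upper bound is Lemma~\ref{lem:cable} for the unknot $T_{1,6}$ and the trefoil $T_{2,3}$. The statement about $f_G$ follows from $\chi(T_{k,6k})-\chi(T_{2k,3k})=2k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twist}]
Write $(a,b,c,d)=(k,kq,kr,ks)$ and $\Delta=rs-q$. Theorem~\ref{thm:main} and~\eqref{eq:linking} give
\[ab+cd\leq2k^2q+k^2|\Delta|\leq(64+4)\,d_\times(T_{a,b},T_{c,d}).\]
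For the upper bound, note that the standard diagrams of the two links have fewer than $ab$ and $cd$ crossings, respectively. Any link diagram can be made descending or ascending, and hence a diagram of the unlink, by changing at most half of its crossings.
\end{proof}

\begin{remark}\label{rem:sharp}
Fix $k\geq2$ and $p\geq1$, and let $m\geq2$ be coprime to $p(p+1)$. By~\cite[Theorem~2]{Fel14}, the Gordian distance between torus knots $T_{u,v}$ and $T_{u',v'}$ with $u\leq u'$ and $v\leq v'$ is the difference of their genera. Passing through $T_{p,pm-1}$, we get
\[d_G(T_{p,(p+1)m},T_{p+1,pm})\leq\frac{(p-1)(m+1)}2+\frac{pm+p-2}2<\frac32(p+1)m.\]
For $(a,b,c,d)=(kp,\,k(p+1)m,\,k(p+1),\,kpm)$, Theorem~\ref{thm:main} and Lemma~\ref{lem:cable} therefore give
\[\frac{k\max\{b,d\}}{12}\leq d_\times(T_{a,b},T_{c,d})\leq d_G(T_{a,b},T_{c,d})\leq3k\max\{b,d\}.\]
\end{remark}

\end{document}
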